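\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}

\title{The excess of lattice points in three-dimensional algebraic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(t)$ be the lattice point remainder of a smooth convex body of positive curvature in $\R^3$. Nowak showed that $P(t)=\Omega_-(t(\log t)^{1/3})$, whereas for positive values only $\Omega_+(t)$ is known in general. We prove that $\limsup P(t)/t=+\infty$ for every such body bounded by an algebraic surface, and that $P(t)=\Omega_+(t(\log t)^{\kappa})$, with an explicit $\kappa>0$, if the surface is defined over $\Qb$. We first show that a one-sided bound on $P(t)$ forces almost all of its frequencies to lie very near a rational space of small dimension. We then exclude this by a lower bound for simultaneous sums of algebraic numbers which does not depend on the degree of their compositum.
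\end{abstract}
\maketitle

\section{Introduction}

Let $B\subset\R^3$ be a compact convex body containing the origin in its interior, whose boundary is $C^\infty$ and has everywhere positive Gaussian curvature. Its lattice point remainder is
$$P(t):=\#(\Z^3\cap tB)-\operatorname{vol}(B)\,t^3 .$$
The harmonic analysis of this quantity goes back to Hlawka \cite{Hl} and Herz \cite{He}; see \cite{IKKN} for a survey. Krupi\v cka \cite{Kr} showed that $P(t)$ oscillates with amplitude at least of order $t$. Nowak \cite{No} proved that
\begin{equation}\label{eq:nowak}
P(t)=\Omega_-\big(t(\log t)^{1/3}\big),
\end{equation}
and K\"uhleitner and Nowak \cite{KN} gained a further power of $\log\log t$ for bodies of revolution.

The sign in \eqref{eq:nowak} is imposed by the method. The function $-P(t)/t$ is approximately a cosine series with positive coefficients, and Dirichlet's approximation theorem makes many of the cosines close to $1$. Large positive values of $P(t)$ require cosines close to $-1$, and this calls for arithmetic information on the frequencies. For the ball such information is available. Szeg\H o \cite{Sz} obtained $\Omega_-(t(\log t)^{1/2})$ in 1926, Adhikari and P\'etermann \cite{AP} obtained $\Omega_+(t\log\log t)$, and Tsang \cite{Ts} reached $\Omega_+(t(\log t)^{1/2})$. These results rely on the arithmetic of sums of three squares.

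The same asymmetry is familiar from the circle problem. There the conjectured order is attained for the favourable sign (Lamzouri \cite{La}), while the arguments of Ingham \cite{In}, Gangadharan \cite{Ga} and Corr\'adi and K\'atai \cite{CK} for the other sign gain less than any power of $\log t$.

We call $B$ \emph{algebraic} if its boundary is real-analytic and lies in the zero set of a nonzero polynomial, and \emph{defined over $\Qb$} if this polynomial can be taken with algebraic coefficients. In the latter case the support function
$$H(\xi):=\max_{x\in B}\,\xi\cdot x$$
is algebraic over $\Q(\xi_1,\xi_2,\xi_3)$ (see Lemma \ref{lem:support}).

\begin{theorem}\label{thm:main}
If $B$ is algebraic, then
$$\limsup_{t\to\infty}\frac{P(t)}t=+\infty .$$
If moreover $B$ is defined over $\Qb$, and $\delta$ is the degree of $H$ over $\Q(\xi_1,\xi_2,\xi_3)$, then
$$P(t)=\Omega_+\big(t(\log t)^{\kappa}\big),\qquad \kappa=\frac1{60\delta+160}.$$
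\end{theorem}

The second assertion applies for instance to all ellipsoids with algebraic coefficients and to their Minkowski sums. We deduce Theorem \ref{thm:main} from three results, one analytic and two arithmetic.

\subsection{Near relations between the frequencies}

The frequencies of $P(t)$ are the numbers $H(m)$ with $0\neq m\in\Z^3$. Our first result holds for every $B$, algebraic or not. It says that if $P(t)/t$ has no large positive values, then the frequencies nearly satisfy a great many linear relations.

\begin{theorem}\label{thm:relations}
Let $M$ be large enough in terms of $B$, let $X\geq\exp(M^7)$, and put $n=\lceil M^{1.47}\rceil$. Assume that
\begin{equation}\label{eq:hyp}
P(t)\leq M^{1/20}\,t\qquad(1\leq t\leq 3X).
\end{equation}
Then there is a set $\cE\subset\Z^3$ with $|\cE|\leq M^{2.952}$ having the following property. For any distinct $m_1,\dots,m_n\in\Z^3\setminus\cE$ with $0<H(m_j)\leq M/2$, there is a $k\times n$ integer matrix $A$ of rank $k\geq n/2$ such that, for all $i$ and $j$,
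$$|A_{ij}|\leq\exp(M^{3.1}),\qquad \Big|\sum_{j=1}^nA_{ij}H(m_j)\Big|\leq X^{-1/2}.$$
\end{theorem}

\subsection{Independence of the frequencies}

The next theorem rules out exact relations of this kind for an algebraic body.

\begin{theorem}\label{thm:independent}
Let $F\in\Qb[\xi_1,\xi_2,\xi_3,Y]$ be homogeneous, irreducible and of degree at least $2$ in $Y$, with leading coefficient $f_0(\xi)$ as a polynomial in $Y$. For each $m\in\Z^3$ with $f_0(m)\neq0$, let $x(m)$ be any root of $F(m,Y)$. Fix $c>0$. If $M$ is large enough in terms of $F$ and $c$, and $|\cE|\leq M^{2.955}$, then there are at least $M^{1.47}$ points $m\notin\cE$, with $0<|m|\leq cM$ and $f_0(m)\neq 0$, whose values $x(m)$ are linearly independent over $\Q$.
\end{theorem}

To obtain a power of $\log t$ we must make this independence quantitative. The known lower bounds for a single nonzero sum of $n$ square roots are doubly exponentially small in $n$ \cite{BFMS,AFIT}, since the sum may have degree $2^n$. For many sums at once one can do much better.

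\begin{theorem}\label{thm:sums}
Let $h\geq1$. Let $x_1,\dots,x_n$ be linearly independent over $\Q$, each being a root of a nonzero integer polynomial of degree at most $\delta$ with coefficients bounded by $e^h$. Let $A$ be a $k\times n$ integer matrix of rank $k\geq n/2$, with entries bounded by $e^h$. Then
$$\max_{i}\Big|\sum_{j=1}^nA_{ij}x_j\Big|\geq\exp\big(-C_\delta\, n^{2\delta+3}h\big),$$
where $C_\delta$ depends only on $\delta$.
\end{theorem}

\subsection{Method of proof}

Ingham's approach is to select linearly independent frequencies and to prescribe their phases. In dimension three this does not suffice by itself. If $B$ is the Minkowski sum of two rational ellipsoids, then $H=\sqrt{Q_1}+\sqrt{Q_2}$ with rational quadratic forms $Q_i$. The frequencies with $|m|\asymp M$ then span a space of dimension only $O(M^2)$, while each term of the series has size about $M^{-2}$.

We get past this borderline by using \eqref{eq:hyp} twice. First, it bounds the dimension spanned by the frequencies up to $\Lambda$ by roughly $\Lambda^2$. Here we use a device of Crowston, Gutin, Jones, Kim and Ruzsa \cite{CGJKR} for linear systems over $\F_2$. Second, a positivity argument shows that this span already contains almost all frequencies up to roughly $\Lambda^{3/2}$. Thus almost all frequencies up to $M$ lie in a space of dimension roughly $M^{4/3}$.

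In the other direction we produce roughly $M^{3/2}$ independent values, by telling fields apart through their ramified primes as Dvornicich and Zannier \cite{DZ} do in one variable. The proof of Theorem \ref{thm:sums} follows the classical pattern of an auxiliary polynomial and an extrapolation, which we carry out on the lattice generated by the Galois conjugates of $(x_1,\dots,x_n)$.

We write $e(y)=e^{2\pi iy}$ and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$. Implied constants may depend on $B$ in Sections \ref{sec:model} and \ref{sec:dimension}, on $F$ and $c$ in Section \ref{sec:independent}, and on $\delta$ in the proof of Theorem \ref{thm:sums}.

\section{Link with a rational vector space}\label{sec:model}

In this section and the next we assume the hypotheses of Theorem \ref{thm:relations}, and we put
$$V:=M^{1/20},\qquad \cM:=\{m\in\Z^3:0<H(m)\leq M\},\qquad N:=|\cM|\asymp M^3 .$$
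Let $K(\xi)$ be the curvature of $\partial B$ at the point with outer normal $\xi/|\xi|$, and let
$$a(\xi):=\pi^{-1}K(\xi)^{-1/2}|\xi|^{-2}\asymp H(\xi)^{-2}.$$
By \cite{Hl,He}, for $|\xi|\geq1$ we have
\begin{equation}\label{eq:herz}
\widehat{1_B}(\xi)=-\tfrac12\big(a(\xi)e(-H(\xi))+a(-\xi)e(H(-\xi))\big)+O(|\xi|^{-3}).
\end{equation}

By a \emph{kernel} we mean an even Schwartz function $\chi\geq0$ on $\R$ such that $\hat\chi$ is supported in $[-M,M]$, $\int\chi\ll1$ and $\chi(u)\ll u^{-2}$. The letter $C$ denotes constants depending only on $B$ and on these two implied constants.

\begin{lemma}\label{lem:smoothing}
For every kernel $\chi$ and for $X^{2/3}\leq|t|\leq X$,
$$\sum_{m\in\cM}a(m)\hat\chi(H(m))\cos(2\pi tH(m))\geq-CV .$$
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth radial probability density supported in $B$, and let $\rho_X(x)=X^3\rho(Xx)$. By convexity, $1_{tB}*\rho_X\leq1_{(t+1/X)B}$. We sum this inequality over $\Z^3$ and apply Poisson summation, \eqref{eq:herz} and \eqref{eq:hyp}. With
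$$g(t):=\sum_{m\neq0}a(m)\hat\rho(m/X)\cos(2\pi tH(m)),$$
we find for $1\leq t\leq 2X$ that
$$-tg(t)\leq 2Vt+O(t^2/X+\log X).$$
Hence $g(t)\geq-CV$ for $\log X\leq|t|\leq2X$, while $g(t)\ll X$ for all $t$. For $X^{2/3}\leq|t|\leq X$ it follows that
$$(g*\chi)(t)\geq-CV-CX\Big(\int_{|t-u|<\log X}+\int_{|u|>X}\Big)\chi(u)\,du\geq-C'V .$$
The left side equals $\sum_{m\in\cM}a(m)\hat\rho(m/X)\hat\chi(H(m))\cos(2\pi tH(m))$. Since $\sum_{m\in\cM}a(m)\ll M$, replacing $\hat\rho(m/X)$ by $1$ costs $O(M^2/X)$.
\end{proof}

\begin{definition}
A \emph{near relation} is a vector $(c_m)\in\Z^{\cM}$ with $\max|c_m|\leq N^4$ and $|\sum_m c_mH(m)|\leq X^{-5/6}$. We let $R\subset\Q^{\cM}$ be the span of the near relations, and $v_m\in\Q^{\cM}/R$ the image of the basis vector indexed by $m$.
\end{definition}

\begin{lemma}\label{lem:cramer}
Let $\mathcal S\subset\cM$, and suppose that the $v_m$ with $m\in\mathcal S$ span a space of dimension $|\mathcal S|-k$. Then $R$ contains $k$ linearly independent integer vectors $(A_{im})_m$ supported on $\mathcal S$ such that
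$$|A_{im}|\leq\exp(M^{3.1}),\qquad\Big|\sum_{m}A_{im}H(m)\Big|\leq X^{-1/2}.$$
In particular, $v_m\neq0$ for all $m\in\cM$.
\end{lemma}

\begin{proof}
Choose a basis $c^{(1)},\dots,c^{(s)}$ of $R$ made of near relations. The $b\in\Q^s$ for which $\sum b_jc^{(j)}$ is supported on $\mathcal S$ form a space of dimension $k$, cut out by equations with integer coefficients at most $N^4$. By Cramer's rule it has a basis of integer vectors with entries at most $N!\,N^{4N}\leq N^{5N}$. The corresponding elements of $R$ have entries at most $N^{6N}\leq\exp(M^{3.1})$, and the associated sums are at most $N^{6N}X^{-5/6}\leq X^{-1/2}$. The last assertion is the case $|\mathcal S|=1$, since $H(m)\gg1$.
\end{proof}

We fix an even Schwartz function $\phi$ with $0\leq\phi\leq\phi(0)=1$, such that $\hat\phi$ is nonnegative, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. (Take for $\hat\phi$ the convolution square of a suitable even bump function of integral $1$.) From $\phi(u)=\int\hat\phi(\lambda)\cos(2\pi\lambda u)\,d\lambda$ we get
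\begin{equation}\label{eq:phi}
\phi(u)\geq1-20u^2 .
\end{equation}
The next lemma transfers the one-sided bound to the $v_m$. Its proof adapts the Bohr--Jessen proof \cite{BJ} of Kronecker's theorem.

\begin{lemma}\label{lem:model}
For every kernel $\chi$ and every $\Q$-linear map $\theta:\Q^{\cM}/R\to\R$,
$$\sum_{m\in\cM}a(m)\hat\chi(H(m))\cos(2\pi\theta(v_m))\geq-CV .$$
\end{lemma}

\begin{proof}
Write
$$J(t):=\prod_{m\in\cM}\cos^{2N^4}\big(\pi(tH(m)-\theta(v_m))\big)=\sum_{\max|c_m|\leq N^4}w_c\,e\Big(\sum_mc_m\big(tH(m)-\theta(v_m)\big)\Big),$$
where $w_c\geq0$ and $w_0\geq(2N^4+1)^{-N}$. Integrate against $X^{-5/6}\phi(tX^{-5/6})\,dt$. Only near relations $c$ contribute, and these satisfy $\sum c_m\theta(v_m)=0$. All contributions are therefore nonnegative, and the integral is at least $w_0\hat\phi(0)$.

The ranges $|t|<X^{2/3}$ and $|t|>X$ contribute $O(X^{-1/6})=o(w_0)$. Hence $J(t)\geq w_0/2\geq e^{-N^2}$ for some $t$ with $X^{2/3}\leq|t|\leq X$. Since $\cos^2(\pi y)\leq e^{-4\|y\|^2}$, where $\|y\|$ is the distance to $\Z$, this $t$ satisfies $\|tH(m)-\theta(v_m)\|\leq1/N$ for all $m\in\cM$. The result follows from Lemma \ref{lem:smoothing}, with an error $O(M/N)$.
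\end{proof}

\begin{remark}\label{rem:torus}
The group $L$ generated by the $v_m$ is free abelian of finite rank. Every homomorphism $L\to\R/\Z$ thus lifts to a $\Q$-linear map $\Q^{\cM}/R\to\R$. We may therefore average Lemma \ref{lem:model} against any probability measure on the torus $\operatorname{Hom}(L,\R/\Z)$.
\end{remark}

\section{The dimension spanned by the frequencies}\label{sec:dimension}

Put $\Lambda:=M^{7/10}$, and let $U$ be the $\Q$-span of the $v_m$ with $H(m)\leq\Lambda$. We show that $U$ is small, and that it nevertheless contains almost all of the $v_m$.

\begin{proposition}\label{prop:rank}
We have $\dim U\ll V\Lambda^2M^{1/200}=M^{1.455}$.
\end{proposition}

\begin{proof}
Let $r=\dim U$, $q=M^{-1/200}$ and $s=700$. We may assume that $qr\geq8$. Choose a basis of $U$ among the $v_m$ with $H(m)\leq\Lambda$, and retain each basis vector independently with probability $q$. By Chebyshev's inequality, at least $qr/2$ vectors are retained with probability at least $\frac12$. The probability that their span contains some $v_m$ involving more than $s$ basis vectors is at most $Nq^s=o(1)$. We thus obtain independent vectors $v_{m_1},\dots,v_{m_l}$, with $l\geq qr/2$ and $H(m_i)\leq\Lambda$, such that each $v_m$ in their span involves at most $s$ of them.

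Let $\cM'$ be the set of $m\in\cM$ such that $v_m=\sum_i\varepsilon_i(m)v_{m_i}$ for some $\varepsilon(m)\in\{0,\pm1\}^l$. The number $|\varepsilon(m)|$ of nonzero entries lies between $1$ and $s$. Moreover
\begin{equation}\label{eq:low}
H(m)\leq s\Lambda+1\qquad(m\in\cM').
\end{equation}
This is clear if $m$ is one of the $m_i$. Otherwise Lemma \ref{lem:cramer}, applied to $\{m,m_1,\dots,m_l\}$, shows that a nonzero integer multiple of $H(m)-\sum\varepsilon_i(m)H(m_i)$ is at most $X^{-1/2}$ in absolute value.

Apply Lemma \ref{lem:model} with $\chi(u)=M\phi(Mu)$. For $y\in\R^l$, average over the torus of Remark \ref{rem:torus} against the Riesz product $\prod_i\big(1+\cos2\pi(\theta(v_{m_i})-y_i)\big)$. This gives
$$W(y):=\sum_{m\in\cM'}2^{-|\varepsilon(m)|}a(m)\hat\phi(H(m)/M)\cos(2\pi\varepsilon(m)\cdot y)\geq-CV .$$
By \eqref{eq:low}, every coefficient in this sum is positive and $\gg\Lambda^{-2}$.

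Let $\Sigma\subset\F_2^l\setminus\{0\}$ consist of the reductions of the $\varepsilon(m)$, and for $\eta\in\Sigma$ let $W_\eta$ be the part of $W$ with $\varepsilon(m)\equiv\eta\bmod2$. For $z\in\{0,1\}^l$ we then have
\begin{equation}\label{eq:shift}
W(y+z/2)=\sum_{\eta\in\Sigma}(-1)^{\eta\cdot z}W_\eta(y).
\end{equation}
The set $\Sigma$ contains the unit vectors. As in \cite{CGJKR}, take a shortest representation $(1,\dots,1)=\eta_1+\dots+\eta_j$ with $\eta_i\in\Sigma$. Then $j\geq l/s$. By minimality the $\eta_i$ are linearly independent, and no sum of two or more of them lies in $\Sigma$.

For fixed $y$, prescribe each $\eta_i\cdot z \bmod 2$ so that $(-1)^{\eta_i\cdot z}W_{\eta_i}(y)\leq0$, and average \eqref{eq:shift} over the $z$ satisfying these conditions. The other elements of $\Sigma$ lie outside the span of the $\eta_i$, so their terms average to zero. Hence
$$\sum_{i=1}^j|W_{\eta_i}(y)|\leq CV .$$
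Each $W_{\eta_i}$ has a Fourier coefficient $\gg\Lambda^{-2}$. Integrating over $y\in[0,1]^l$ gives $j\ll V\Lambda^2$, and the proposition follows since $r\leq2sj/q$.
\end{proof}

\begin{proposition}\label{prop:spread}
The number of $m$ with $0<H(m)\leq M/2$ and $v_m\notin U$ is
$$\ll VM^5\Lambda^{-3}\log M=M^{2.95}\log M .$$
\end{proposition}

\begin{proof}
Consider
$$\chi(u):=\phi(Mu)-(1-20M^2u^2)\,\phi(\Lambda u).$$
We have $\chi(0)=0$, and $\chi\geq0$ by \eqref{eq:phi} and the bounds $0\leq\phi\leq1$. If $\psi$ denotes the Fourier transform of $u^2\phi(u)$, which is supported in $[-1,1]$, then
\begin{equation}\label{eq:chihat}
\hat\chi(\lambda)=M^{-1}\hat\phi(\lambda/M)-\Lambda^{-1}\hat\phi(\lambda/\Lambda)+20M^2\Lambda^{-3}\psi(\lambda/\Lambda).
\end{equation}
Also $\chi(u)\ll(Mu)^{-2}+M^2u^2(\Lambda u)^{-4}$. Thus $\Lambda^3M^{-2}\chi$ is a kernel. We average Lemma \ref{lem:model} over the subtorus of those $\theta$ which vanish on $L\cap U$, and obtain
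\begin{equation}\label{eq:inside}
\sum_{v_m\in U}a(m)\hat\chi(H(m))\geq-CVM^2\Lambda^{-3}.
\end{equation}

We now evaluate the complete sum. Let $f\in C_c^\infty(\R)$ be fixed and $T\geq2$. The function $a(\xi)f(H(\xi)/T)$ is supported in $|\xi|\ll T$ and has gradient $O(|\xi|^{-3})$. Comparing the sum with the integral and passing to polar coordinates, we get
$$\sum_{m\neq0}a(m)f(H(m)/T)=c_B\int_0^\infty f(\lambda/T)\,d\lambda+O_f(\log T),$$
where $c_B$ depends only on $B$. We apply this to the three terms of \eqref{eq:chihat}. The main terms cancel because $\int_0^\infty\hat\chi=\chi(0)/2=0$, and so
$$\sum_{m\in\cM}a(m)\hat\chi(H(m))\ll M^2\Lambda^{-3}\log M .$$
Subtracting \eqref{eq:inside} yields
$$\sum_{v_m\notin U}a(m)\hat\chi(H(m))\leq CVM^2\Lambda^{-3}\log M .$$
If $v_m\notin U$ then $H(m)>\Lambda$, and so $\hat\chi(H(m))=M^{-1}\hat\phi(H(m)/M)$. All terms on the left are therefore nonnegative, and those with $H(m)\leq M/2$ are $\gg M^{-3}$.
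\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Let $\cE$ be the set counted in Proposition \ref{prop:spread}. The vectors $v_{m_1},\dots,v_{m_n}$ then lie in $U$, and $\dim U\leq n/2$ by Proposition \ref{prop:rank}. Lemma \ref{lem:cramer} provides the matrix $A$.
\end{proof}

\section{Independent values of an algebraic function}\label{sec:independent}

In this section we prove Theorem \ref{thm:independent}. Let $k_0=\Q(s_1,s_2)$ be the function field of $\mathbb P^2_\Q$, where $s_i=\xi_{i+1}/\xi_1$, and let $\beta$ be a root of $F(1,s_1,s_2,Y)$ in an algebraic closure of $k_0$. The hypotheses on $F$ imply that $\beta\notin\Qb(s_1,s_2)$. Let $G$ be the Galois group of the normal closure of $k_0(\beta)/k_0$. The module $\Q[G]\beta$ is a direct sum of simple submodules, and at least one of these, say $E$, is not contained in $\Qb(s_1,s_2)$. Put $k_1=k_0(E)$.

The affine plane over $\Qb$ has no nontrivial connected finite \'etale cover. By purity of the branch locus, the divisors of $\mathbb P^2_\Q$ at which $k_1/k_0$ ramifies are therefore not all contained in one line. So at least one of the following holds.
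\begin{itemize}
\item[(A)] The extension ramifies along $\Phi=0$, where $\Phi\in\Z[\xi]$ is a form of degree $e\geq2$ which is irreducible over $\Q$.
\item[(B)] It ramifies along two distinct lines $\Phi_1=0$ and $\Phi_2=0$, with $\Phi_1,\Phi_2\in\Z[\xi]$.
\end{itemize}

We use Hilbert's irreducibility theorem in the following form \cite[\S3.3 and Theorem 3.4.4]{Se}. There is a thin set $\mathcal T\subset\Z^3$ such that for $m\notin\mathcal T$ the normal closure specializes at $[m]\in\mathbb P^2(\Q)$ to a Galois extension of $\Q$ with group $G$; and a thin set has $O(M^{5/2}\log M)$ points with $|m|\leq cM$. We may add to $\mathcal T$ the zeros of any fixed nonzero polynomial. In this way we ensure that $f_0(m)\neq0$, and that the finitely many nonzero functions considered below are regular and nonzero above $[m]$.

For $m\notin\mathcal T$, the specialization of $\beta$ is conjugate to a nonzero rational multiple of $x(m)$. Specialization is $G$-equivariant and nonzero on $E$, hence injective on $E$. Consequently the $\Q$-span of the conjugates of $x(m)$ contains a simple $\operatorname{Gal}(\Qb/\Q)$-module $E_m$, whose splitting field is the specialization $k_1(m)$ of $k_1$.

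Let $S(m)$ be the set of primes $p\geq M^{1/2}$ which ramify in $k_1(m)$. It depends only on the isomorphism class of $E_m$. For $|m|\leq cM$ we have $|S(m)|\ll1$, because $x(m)$ is a root of a separable integer polynomial of bounded degree with coefficients $M^{O(1)}$.

\begin{lemma}\label{lem:newton}
For each of the forms $\Phi$ in \textup{(A)} or \textup{(B)} there is a form $\Psi\in\Z[\xi]$, prime to $\Phi$, with the following property. If $m\notin\mathcal T$, $p\,\|\,\Phi(m)$ and $p\nmid\Psi(m)$, then $p$ ramifies in $k_1(m)$.
\end{lemma}

\begin{proof}
Some $y\in k_1$ has nonintegral value at an extension of the valuation $\operatorname{ord}_\Phi$. The Newton polygon of its minimal polynomial over $k_0$ then has a nonintegral slope. Write the nonzero coefficients of this polynomial as $\Phi^{\nu_i}g_i/g_i'$, with integer forms $g_i,g_i'$ prime to $\Phi$, and let $\Psi=\prod g_ig_i'$. Under the stated conditions the specialized polynomial has the same Newton polygon at $p$. Its roots lie in $k_1(m)$, and one of them has nonintegral $p$-adic valuation.
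\end{proof}

We call $m$ \emph{good} if $0<|m|\leq cM$ and $m\notin\cE\cup\mathcal T$. All but $O(M^{2.955})$ of the points with $|m|\leq cM$ are good.

\begin{lemma}\label{lem:signatures}
As $m$ runs over the good points, $S(m)$ takes $\gg M^{1.48}/\log M$ distinct values.
\end{lemma}

\begin{proof}
\emph{Case} (A). Put $T=M^{1.48}$. Consider the pairs $(p,z)$, where $p\in(T,2T]$ is prime and $z\in\mathbb P^2(\F_p)$ satisfies $\Phi(z)=0$, $\nabla\Phi(z)\neq0$ and $\Psi(z)\neq0$. Each $p$ occurs in $O(T)$ pairs. If $p$ splits completely in a fixed number field over which the absolutely irreducible factors of $\Phi$ are defined, then by Weil's bound it occurs in at least $p/2$ pairs. Thus there are $\gg T^2/\log T$ pairs in all.

The integer vectors congruent modulo $p$ to a multiple of $z$ form a lattice of determinant $p^2$. Let $b_1,b_2,b_3$ be independent vectors realizing its successive minima. By Minkowski's theorem $|b_1||b_2||b_3|\ll p^2$, and in particular $b_1\not\equiv0\bmod p$.

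We first discard the pairs with $|b_3|>cM$. For such a pair, $\ell=(b_1\times b_2)/p$ is a nonzero integer vector with $|\ell|\ll T/M$, and $\ell\cdot z=0$ in $\F_p$ because $\ell\cdot b_1=0$. Fix $\ell$. Since $\Phi$ has no rational linear factor, there is an integer vector $w\perp\ell$ with $|w|\ll|\ell|$ and $\Phi(w)\neq0$. If $p\nmid\Phi(w)$, then the line defined by $\ell$ meets the curve $\Phi=0$ in at most $e$ points modulo $p$. The $O(1)$ remaining primes give at most $p+1$ points each. So each $\ell$ accounts for $O(T)$ pairs, and we have discarded $O(T^4/M^3)=O(M^{2.92})$ pairs.

For any other pair we have $|b_i|\leq cM<p$, and hence $p\mid\Phi(b_i)$ and $p\nmid\Psi(b_i)$ for $i=1,2,3$. We claim that $p^2\nmid\Phi(b_i)$ for some $i$. By Hensel's lemma, $z$ has a representative $\tilde z\in\Z^3$ with $p^2\mid\Phi(\tilde z)$. Write $b_i=\lambda_i\tilde z+pw_i$ with $p\nmid\lambda_i$. Then
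$$\Phi(b_i)\equiv p\lambda_i^{e-1}\,\nabla\Phi(\tilde z)\cdot w_i\pmod{p^2}.$$
If the claim failed, then $w_1,w_2,w_3$ would be orthogonal to $\nabla\Phi(\tilde z)$ modulo $p$, as is $\tilde z$ by Euler's identity. Expanding the determinant would then give $p^3\mid\det(b_1,b_2,b_3)$. This is impossible, as the determinant is nonzero and $O(p^2)$.

To each remaining pair we have thus attached a point $m$ with $|m|\leq cM$, $p\,\|\,\Phi(m)$ and $p\nmid\Psi(m)$. A given $m$ is attached to $O(1)$ pairs, since $p$ divides $\Phi(m)\neq0$ and $z$ is the reduction of $m$. As $T^2=M^{2.96}$, there are still $\gg T^2/\log T$ pairs whose point $m$ is good, and for these $p\in S(m)$ by Lemma \ref{lem:newton}. They involve $\gg T/\log T$ distinct primes. Since $|S(m)|\ll1$, the result follows.

\emph{Case} (B). Choose independent $e_1,e_2,e_3\in\Z^3$ with $\Phi_i(e_j)=0$ for $j\neq i$, and a small constant $c'>0$. Consider the points
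$$m=p_1e_1+p_2e_2+be_3,$$
where $p_1\neq p_2$ are primes in $(c'M,2c'M]$ and $1\leq b\leq c'M$. They satisfy $|m|\leq cM$ and $p_i\,\|\,\Phi_i(m)$. Let $\Psi_1,\Psi_2$ be given by Lemma \ref{lem:newton}. Modulo $p_1$, the number $\Psi_1(m)$ is a fixed nonzero binary form evaluated at $(p_2,b)$, so it vanishes for $O(1)$ values of $b$. The same holds for $\Psi_2(m)$ modulo $p_2$. Hence $\gg M^3/(\log M)^2$ of these points are good and satisfy $p_1,p_2\in S(m)$. They involve $\gg M^2/(\log M)^2$ distinct pairs $(p_1,p_2)$, which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independent}]
Let $n$ be the dimension of the $\Q$-span of the $x(m)$ with $m$ good. These numbers have bounded degree, so together with their conjugates they span a Galois module of dimension $O(n)$. It contains every $E_m$ with $m$ good, and so these modules fall into $O(n)$ isomorphism classes. Lemma \ref{lem:signatures} now gives $n\gg M^{1.48}/\log M$.
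\end{proof}

\section{Simultaneous sums of algebraic numbers}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Multiply $x=(x_1,\dots,x_n)$ by the product of the leading coefficients of the given polynomials. This changes the quantity to be bounded by a factor at most $e^{nh}$. We may thus assume that the $x_j$ are algebraic integers whose conjugates are at most $2e^{(n+1)h}$ in modulus.

Let $G$ be the Galois group of the field generated by all these conjugates, and write $\E_\sigma$ for the average over $\sigma\in G$. Let $I$ be the set of pairs $(j,y)$ with $y$ a conjugate of $x_j$, so that $|I|\leq D:=\delta n$. The group $G$ permutes $I$. We define a $G$-equivariant homomorphism $\omega:\Z^I\to\Qb^k$ by sending the basis vector $(j,y)$ to $y$ times the $j$-th column of $A$. Let $u\in\{0,1\}^I$ be the sum of the basis vectors $(j,x_j)$, so that $\omega(u)=Ax$.

The vectors $\sigma x$ span $\Qb^n$. Otherwise their span, being Galois stable, would lie in a rational hyperplane, contrary to the independence of the $x_j$. As $A$ has rank $k$, there are $\sigma_1,\dots,\sigma_k\in G$ such that the $\omega(\sigma_iu)$ form a basis of $\C^k$.

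Let $\Gamma\subset\Z^I$ be the lattice generated by the $\sigma u$. The form $\lambda\mapsto\E_\sigma\lambda(\sigma u)^2$ is positive definite and $G$-invariant on the dual of $\Gamma\otimes\R$. We give $\Gamma\otimes\R$ the dual inner product. Then
\begin{equation}\label{eq:frame}
\gamma=\E_\sigma\langle\gamma,\sigma u\rangle\,\sigma u,\qquad\E_\sigma\langle\gamma,\sigma u\rangle^2=|\gamma|^2,\qquad|u|^2=\operatorname{rank}\Gamma\leq D .
\end{equation}
By the first two identities, every coordinate of $\gamma\in\Gamma$ is at most $|\gamma|$ in absolute value. So at most $(5D)^D$ points of $\Gamma$ satisfy $|\gamma|<2D$.

\smallskip
\emph{The auxiliary polynomial.} Put $d=6(5D)^{2\delta}$, so that $d^k\geq6(5D)^D$. Let $Z\geq2$ be an integer bounding the coordinates of $\omega(\gamma)$ for all $\gamma\in\Gamma$ with $|\gamma|\leq k^2dD$; we can take $\log Z\ll nh$. Put $Q=d^kZ^{dk}$.

Consider polynomials in $k$ variables, of degree less than $d$ in each, with integer coefficients at most $Q$ in absolute value. On the polydisc of radius $Z$ they are bounded by $Q^2$, and their partial derivatives by $dQ^2$. There are $(Q+1)^{d^k}$ of them with nonnegative coefficients, and the disc of radius $Q^2$ is covered by at most $Q^6$ squares of side $\frac12$. By the pigeonhole principle, the difference $f\neq0$ of two of them satisfies $|f(\omega(\gamma))|<1$ for all $\gamma\in\Gamma$ with $|\gamma|<2D$. These values are algebraic integers and are permuted by $G$. Hence
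\begin{equation}\label{eq:start}
f(\omega(\gamma))=0\qquad(\gamma\in\Gamma,\ |\gamma|<2D).
\end{equation}

\smallskip
\emph{Extrapolation.} Let $\epsilon=\max_i|(Ax)_i|$, and suppose that $dk\epsilon<Q^{-4D}$. We claim that $f(\omega(\gamma))=0$ for all $\gamma\in\Gamma$ with $|\gamma|\leq k^2dD$. If not, take a counterexample $\gamma$ of least norm. By \eqref{eq:start}, $|\gamma|\geq2D$.

By \eqref{eq:frame}, the quantity $\langle\sigma\gamma,u\rangle^2$ has mean $|\gamma|^2$ and is at most $D|\gamma|^2$. It is therefore at least $|\gamma|^2/2$ for a proportion at least $1/(2D)$ of the $\sigma$. For each such $\sigma$ and a suitable sign,
$$|\sigma\gamma\pm u|^2\leq|\gamma|^2-\sqrt2\,|\gamma|+D<|\gamma|^2 .$$
By minimality $f$ vanishes at $\omega(\sigma\gamma)\pm Ax$, and so $|f(\omega(\sigma\gamma))|\leq dkQ^2\epsilon$. For the other $\sigma$ we use the bound $Q^2$. Altogether
$$\prod_{\sigma\in G}\big|\sigma f(\omega(\gamma))\big|\leq\Big(Q^2(dk\epsilon)^{1/(2D)}\Big)^{|G|}<1 .$$
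The left side is a positive integer, a contradiction. This proves the claim.

In particular $f$ vanishes at $\sum_it_i\,\omega(\sigma_iu)$ for all integers $0\leq t_i\leq kd$. Its total degree is less than $kd$, so $f=0$, which is false. Hence $dk\epsilon\geq Q^{-4D}$, and
$$\log(1/\epsilon)\ll Ddk\log Z\ll n^{2\delta+3}h .\qedhere$$
\end{proof}

To apply these results to $B$ we need one more lemma.

\begin{lemma}\label{lem:support}
Let $B$ be algebraic. Put $\mathbb K=\Qb$ if $B$ is defined over $\Qb$, and $\mathbb K=\C$ otherwise. Then $F(\xi,H(\xi))=0$ on $\R^3\setminus\{0\}$ for some irreducible homogeneous $F\in\mathbb K[\xi_1,\xi_2,\xi_3,Y]$ of degree at least $2$ in $Y$.
\end{lemma}

\begin{proof}
The boundary point $x(\xi)$ with outer normal $\xi/|\xi|$ is analytic on the connected set $\R^3\setminus\{0\}$. So $g(x(\xi))=0$ identically for some irreducible $g$ over $\mathbb K$. The vector $\nabla g(x(\xi))$ is proportional to $\xi$, and it is not identically zero since $\partial B$ does not lie on an algebraic curve. The field generated over $\mathbb K$ by the coordinates of $x$ thus has transcendence degree at most $2$ and contains $\xi_2/\xi_1$ and $\xi_3/\xi_1$. It follows that $H=\xi\cdot x$ is algebraic over $\mathbb K(\xi)$.

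Its irreducible equation $F$ is homogeneous, because $H(\lambda\xi)=\lambda H(\xi)$ for $\lambda>0$. If $F$ were linear in $Y$, then $H$ would be a homogeneous rational function of degree one. It would then be odd, contradicting $H>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be as in Lemma \ref{lem:support}, and fix $c>0$ such that $|m|\leq cM$ implies $H(m)\leq M/2$.

Suppose first that $B$ is defined over $\Qb$. Let $M$ be large, put $X=\exp(M^{3\delta+8})$, and assume \eqref{eq:hyp}. For all but $O(M^2)$ points with $|m|\leq cM$, the number $H(m)$ is a root of a nonzero integer polynomial of degree at most $\delta$ with coefficients $M^{O(1)}$. We add the exceptions to the set $\cE$ of Theorem \ref{thm:relations}. By Theorem \ref{thm:independent} there are $n=\lceil M^{1.47}\rceil$ points $m_j\notin\cE$ with $0<|m_j|\leq cM$ and with linearly independent values $H(m_j)$. Theorems \ref{thm:relations} and \ref{thm:sums}, the latter with $h=M^{3.1}$, give
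$$M^{3\delta+8}=\log X\ll n^{2\delta+3}M^{3.1}\ll M^{2.94\delta+7.51},$$
which is false for large $M$. So \eqref{eq:hyp} fails, and some $t\in[1,3X]$ satisfies
$$P(t)/t>M^{1/20}\gg(\log 3X)^\kappa\geq(\log t)^\kappa .$$
Since $P$ is locally bounded, these $t$ tend to infinity with $M$.

Now let $B$ be any algebraic body, and let $\mathcal O$ be the $\Qb$-algebra generated by the coefficients of $F$. By the Bertini--Noether theorem there is a $\Qb$-homomorphism $\tau:\mathcal O\to\Qb$ such that $F^\tau$ is irreducible and has the same degree in $Y$ as $F$. If the leading coefficient of $F^\tau$ does not vanish at $m$, then $H(m)$ is integral over the localization of $\mathcal O$ at $\ker\tau$. Hence $\tau$ extends to a $\Qb$-valued homomorphism on the ring generated by all these $H(m)$. The numbers $x(m)=\tau(H(m))$ are roots of $F^\tau(m,Y)$, and if some of them are linearly independent over $\Q$, then so are the corresponding $H(m)$. Thus Theorem \ref{thm:independent} again supplies independent values $H(m_j)$.

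Suppose that $P(t)/t$ is bounded above for $t\geq1$. Fix $M$ so large that Theorems \ref{thm:relations} and \ref{thm:independent} apply and \eqref{eq:hyp} holds for every $X$. For each large $X$ these two theorems produce a nonzero number $\sum_jA_{1j}H(m_j)$ of absolute value at most $X^{-1/2}$. Since $M$ is fixed, these numbers belong to a finite set. Letting $X\to\infty$ gives a contradiction.
\end{proof}

\section{Concluding Remarks}

In view of \eqref{eq:nowak} one expects that $P(t)=\Omega_+(t(\log t)^{1/3})$ for every algebraic body, and Theorem \ref{thm:main} falls short of this in two ways. First, our exponent is small. We have not optimized it, and its dependence on $\delta$ comes from the rank of the lattice $\Gamma$ in the proof of Theorem \ref{thm:sums}. Second, for bodies not defined over $\Qb$ we obtain no rate of growth, because the specialization $\tau$ preserves exact linear relations but not approximate ones.

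\begin{remark}
Theorem \ref{thm:relations} uses no algebraicity, and so the last paragraph of the proof of Theorem \ref{thm:main} gives a criterion valid for every smooth $B$ of positive curvature. Suppose that for arbitrarily large $M$, the numbers $H(m)$ with $0<H(m)\leq M/2$ span a $\Q$-space of dimension at least $M^{1.47}$ after the removal of any $M^{2.952}$ points $m$. Then $\limsup P(t)/t=+\infty$. We do not know whether this conclusion holds for every body with real-analytic boundary.
\end{remark}

\end{document}
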